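\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\qw}{\hat q_{\rm wgc}}
\newcommand{\qi}{\hat q_{\rm isco}}
\newcommand{\Le}{L_{\rm eff}}
\newcommand{\ta}{\widetilde\alpha}

\begin{document}

\begin{center}
{\Large\bf The exact ISCO threshold and the weak gravity bound\\[2mm] in higher derivative theories of gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A charged probe around an extremal AdS black hole has a positive anomalous dimension at large spin when its charge to mass ratio exceeds a weak gravity conjecture (WGC) bound $\qw$. The innermost stable circular orbit (ISCO) has been reported to disappear at the same value. We solve this problem analytically and find that the two thresholds differ. For every charged Gauss-Bonnet AdS black hole in $d\ge5$ dimensions with non-negative coupling, the ISCO disappears at a sharp value $\qi<\frac{d-1}{d-3}\qw$, and the constant is optimal. For extremal black holes above an explicit size we prove that $\qi^2=\max_r 2(rf'-2f)/(rA_t')^2>\qw^2$, to all orders in the coupling. In Einstein-Maxwell theory this gives a closed formula for all sizes and all $d\ge4$. For small five dimensional black holes, the Gauss-Bonnet term can instead push $\qi$ below $\qw$. In the range where our formula holds, we also extend the WGC bound from large spin to all spins: the Regge trajectory contains a non-negative anomalous dimension if and only if $\hat q>\qw$.
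\end{abstract}

\section{Introduction}

According to the weak gravity conjecture (WGC), a $U(1)$ gauge field can be coupled to quantum gravity only if some state is charged strongly enough for extremal black holes to decay \cite{AMNV,Harlow}. Higher derivative terms shift the extremality relation, and so provide useful tests of the idea \cite{Kats,Cremonini}. In AdS there are several inequivalent proposals for the bound. They are based on the spectrum of the dual conformal field theory (CFT) \cite{NN}, on binding energies \cite{AP}, or on repulsion at an extremal horizon \cite{LMS}.

\medskip\noindent
Circular orbits give access to such binding energies. Stable orbits around a black hole in global AdS describe long lived CFT states, which at large spin form a Regge trajectory of heavy-light double twist operators \cite{FL,FKW,BLS,DZ}. For a neutral probe the trajectory terminates at a finite spin, on the innermost stable circular orbit (ISCO). The scaling near this end point was studied recently in \cite{BCMS}, and neutral orbits in Gauss-Bonnet and Lovelock theories in \cite{KZ,ST}.

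\medskip\noindent
Moitra \cite{Moitra} observed that the large spin anomalous dimension of a charged probe changes sign at a value of its charge to mass ratio $\hat q$ which reduces to the WGC bound in flat space. Paul and Bhamidipati \cite{PB} extended this to higher derivative gravity. In $d$-dimensional Gauss-Bonnet theory their bound is
\begin{equation}\label{wgc}
\qw=\frac{M}{2k\sigma Q}\,,\qquad k=\sqrt{\frac{d-2}{2(d-3)}}\,,\qquad \sigma=\sqrt{1-\frac{4\ta}{L^2}}\,,
\end{equation}
where $\ta$ is the coupling, $L$ is the AdS length, and $M,Q$ are the extremal mass and charge parameters. Both papers connect this bound with the loss of the ISCO. In \cite{Moitra} the connection is derived at leading order for horizon radius $r_h\ll L$, with numerical indications of approximate agreement for large black holes. In \cite{PB} it is concluded from numerical plots that the agreement is exact, for all sizes and generic couplings.

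\medskip\noindent
Two questions remain: whether eqn.~(\ref{wgc}) controls the anomalous dimension at finite spin, and where the ISCO really disappears. We answer both by using a variable in which the circular orbit condition is quadratic and the stability condition takes one line. The two branches of orbits are known in four dimensional Einstein-Maxwell theory, from Pugliese, Quevedo and Ruffini \cite{PQR} in flat space and from Bhamidipati and Mohapatra \cite{BM} in AdS. The charge above which the branches no longer meet appears there in the classification of allowed radii (it is $\epsilon_l$ in \cite{PQR}). We show that its generalisation is the ISCO threshold of extremal AdS black holes.

\medskip\noindent
The results and the plan of the paper are as follows. Section~\ref{two} sets up the orbits and extends the WGC bound to all spins in eqn.~(\ref{allspin}). Section~\ref{three} shows that the ISCO has a sharp threshold, obeying the universal bound (\ref{universal}). The threshold is computed in eqn.~(\ref{main}), and in closed form for Einstein-Maxwell theory in eqn.~(\ref{einstein}). It agrees with \cite{Moitra} as $r_h/L\to0$, but the exact equality with $\qw$ proposed in \cite{PB} does not hold. Eqn.~(\ref{window}) shows that the difference can have either sign. We then treat Lovelock and general four-derivative theories, and conclude in section~\ref{four}. The longer estimates are proved in two appendices.

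\section{Binding energy at finite spin and WGC}\label{two}

Subsection~\ref{orbits} describes the circular orbits and their stability without any expansion. Subsection~\ref{spin} uses this to find the sign of the anomalous dimension.

\subsection{Circular orbits and their stability}\label{orbits}

We consider the action
\begin{equation}
I=\frac1{16\pi}\int d^dx\sqrt{-g}\left[\mathcal R+\frac{(d-1)(d-2)}{L^2}+\alpha\left(\mathcal R_{abcd}^2-4\mathcal R_{ab}^2+\mathcal R^2\right)-F_{ab}F^{ab}\right],
\end{equation}
with $d\ge5$ and $0\le\ta\equiv(d-3)(d-4)\alpha<L^2/4$. The case $d=4$, $\ta=0$ is included where stated. Write
\[
n=d-3,\qquad N=d-1,\qquad z=r^n .
\]
A prime denotes $d/dr$ and a subscript $z$ denotes $d/dz$. The charged black hole \cite{BD,Cai,CNO}, parametrised as in \cite{PB}, is $ds^2=-fdt^2+dr^2/f+r^2d\Omega_{d-2}^2$ with $A_t=-kQ/z$ and
\begin{equation}\label{f}
f=1+\frac{r^2}{2\ta}(1-A)=1+\frac{r^2}{\Le^2}-\frac{2r^2S}{A+\sigma}\,,\qquad
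A=\sqrt{\sigma^2+4\ta S}\,,\qquad S=\frac{Mz-Q^2}{r^2z^2}\,.
\end{equation}
Here $\Le^2=(1+\sigma)L^2/2$. We take like charges, $Q>0$ and $\hat q>0$, and work outside the largest zero $r_h$ of $f$. Away from extremality we still define $\qw$ by eqn.~(\ref{wgc}). It is convenient to set
\begin{equation}
p=\frac n2k\hat qQ,\qquad \mu=\frac M{2\sigma}\,,\qquad p_{\rm wgc}=\frac n2\mu,\qquad z_0=\frac N2\mu ,
\end{equation}
so that $\hat q/\qw=p/p_{\rm wgc}$. The orbits are governed by the function
\begin{equation}\label{H}
H(z)\equiv z^2\left(\tfrac12rf'-f\right)=G-z^2,\qquad G=\frac BA\,,\qquad B=\frac N2Mz-(n+1)Q^2 ,
\end{equation}
where we used $r^3S'=-2B/z^2$.

\medskip\noindent
We need two facts about the exterior. At the horizon $S=L^{-2}+r_h^{-2}+\ta r_h^{-4}>0$ and $H\ge0$. Hence $S>0$ and $B>0$ for all $r\ge r_h$, and $A$ is non-increasing with limit $\sigma$. Therefore $G/z$ increases strictly to $2z_0$:
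\begin{equation}\label{Gmono}
0<G<2z_0z,\qquad zG_z>G .
\end{equation}
Next, let $F=1-f$. Eqn.~(\ref{f}) is equivalent to $r^{n+2}/L^2+r^nF+\ta r^{n-2}F^2+Q^2r^{-n}=M$, whose derivative gives
\[
K\equiv r^{2n+1}Af'=Nr^{2n+2}/L^2+nr^{2n}F+(n-2)\ta r^{2n-2}F^2-nQ^2 .
\]
At a zero of $K$ one finds $rK'=2n(n-1)Q^2+4Nr^{2n+2}/L^2+2nr^{2n}F$. This is positive, because $F>-2r^2/L^2$. Since $K(r_h)\ge0$, we get the second fact,
\begin{equation}\label{fmono}
f'>0\ \text{ for } r>r_h,\qquad f''(r_h)>0\ \text{ at extremality}.
\end{equation}

\medskip\noindent
A probe with energy $\hat E$ and angular momentum $\hat l$ per unit mass moves in the potential
\begin{equation}\label{V}
V=W^2-(\hat E+\hat qA_t)^2,\qquad W=\sqrt{f\,(1+\hat l^2/r^2)}\,.
\end{equation}
Future directed circular orbits are the critical points of $U=W+2p/(nz)$. They have $\hat E=U$ and $V''=2WU''$. Define $w=f/W$, which is $d\tau/dt$ on the orbit, and $y=zw$. The angular momentum, the local speed $v$ and the angular velocity $\Omega=\hat lw/r^2$ then satisfy
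\begin{equation}\label{lv}
\hat l^2=r^2\left(\frac{z^2f}{y^2}-1\right),\qquad v^2=1-\frac{y^2}{z^2f}\,,\qquad r^2\Omega^2=f-w^2 .
\end{equation}
Differentiation at fixed $\hat l$ gives
\begin{equation}\label{flow}
rU'=\frac1z\left(y+\frac Hy-2p\right),\qquad ry'=y\left(N-\frac{y^2-H}{z^2f}\right).
\end{equation}
The circular orbits are thus the solutions of $y^2-2py+H=0$, that is,
\begin{equation}\label{branch}
y=p+R,\qquad R=\pm\sqrt{p^2-H}\,,
\end{equation}
for which $y>0$ and $v^2\ge0$. We take the upper sign unless stated otherwise. This is the only branch which reaches infinity, and it is the one used in \cite{Moitra,PB}.

Differentiating eqn.~(\ref{flow}) once more and using $y^2-H=2yR$, we obtain $r^2U''=2\Sigma/(zy)$, where
\begin{align}
\Sigma&=NyR-2(1-v^2)R^2+\frac n2zH_z=\Sigma_0+2v^2R^2,\label{Sigma}\\
\Sigma_0&=NpR+nR^2+\frac n2zH_z=NpR+np^2-n\left(G-\tfrac12zG_z\right).\label{Sigma0}
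\end{align}
An orbit is stable if $\Sigma>0$ and marginal if $\Sigma=0$. Along either branch $dy/dz=-H_z/2R$, and eqn.~(\ref{lv}) gives
\begin{equation}\label{dl}
r\frac{d\hat l^2}{dr}=\frac{2(r^2+\hat l^2)}{yR}\,\Sigma .
\end{equation}

\medskip\noindent
As $z\to\infty$ we have $R/z\to1$, $v\to1$ and $\Sigma/z^2\to2$, uniformly for bounded $p$. Let $(z_{\rm in},\infty)$ be the largest interval on which $H<p^2$, $v^2>0$ and $\Sigma>0$. We call these orbits the \emph{outer family}. They form the Regge trajectory which is connected to large spin.

The end point $z_{\rm in}$ lies outside the horizon, since $y\ge p$ while $f\to0$. If $H=p^2$ there, then $R=0$ and $H_z\le0$, which forces $\Sigma=0$. So the family ends in one of two ways:
\begin{itemize}
\item on an \emph{ISCO}, where $V=V'=V''=0$ as in \cite{Moitra,PB};
\item on a stable \emph{hovering} particle, with $\hat l=0$ and $V''>0$. The trajectory then continues down to zero spin and has no ISCO.
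\end{itemize}
Separate bands of stable orbits may exist closer to the horizon. The word ISCO always refers here to the edge of the outer family.

\subsection{WGC bound from anomalous dimensions at all spins}\label{spin}

Consider an extremal black hole with
\begin{equation}\label{range}
20\,\ta\,(L^2+r_h^2)\le\sigma r_h^4 .
\end{equation}
For $\ta=0$ this is no restriction, and $d=4$ is then also allowed. For any $\ta<L^2/4$ it holds above an explicit size. For example, $r_h\ge\sqrt3L$ suffices for all $\ta\le9L^2/100$. Appendix~\ref{A} proves four properties of these backgrounds:
\begin{itemize}
\item[(P1)] Outside the horizon $H$ has a single critical point $z_c$. It is a maximum, and $p_c\equiv\sqrt{H(z_c)}>p_{\rm wgc}$.
\item[(P2)] $H<z^2f$ at $z=z_c$.
\item[(P3)] For $p=p_c$, one has $\Sigma_0>0$ at all $z>z_c$.
\item[(P4)] For $z\ge z_c$, one has $z>\mu$ and $0\le e<n(\mu^2-Q^2/\sigma)$, where $e\equiv B/\sigma-G$.
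\end{itemize}

\noindent
A classical probe of mass $m$ is dual to an operator of dimension $\Delta_q=m\Le\gg1$. The spin and the anomalous dimension of the orbit state are \cite{BLS,DZ,PB}
\begin{equation}
\mathcal J=\Delta_q\,\hat l/\Le,\qquad \gamma=\Delta_q\big(\hat E-1-\hat l/\Le\big).
\end{equation}
Along the family $d\hat E/d\hat l=\partial U/\partial\hat l=\Omega$. Using $W=w+\Omega\hat l$ and writing $f_0=f-r^2/\Le^2$, we get the exact relations
\begin{equation}\label{gamma}
\frac{\gamma}{\Delta_q}=w-1+\frac{2p}{nz}+\frac{\Omega\Le}{1+\Omega\Le}\,\frac{f_0-w^2}{w}\,,\qquad
\frac{d\gamma}{d\mathcal J}=\Omega\Le-1 .
\end{equation}
At large $z$ we have $w=1+(p-z_0)/z+o(1/z)$ and $f_0=1-2\mu/z+o(1/z)$. Hence $z\gamma/\Delta_q\to k\hat qQ-\mu$, which is the large spin result of \cite{PB}. In particular $\gamma\to0$, and $\gamma>0$ at large spin if $\hat q>\qw$.

\medskip\noindent
Now let $p\le p_{\rm wgc}$. By (P1) the outer family lies in $z>z_c$. Define $\bar y^2=z^2-2\mu z+Q^2/\sigma$. Since $A\ge\sigma$, we have $\bar y^2\le z^2f_0$. Wherever $\bar y^2\ge0$, property (P4) gives $0\le\bar y<z-\mu$, and so
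\begin{equation}
\bar y^2-2p\bar y+H=n\left(\mu z-\frac{Q^2}\sigma\right)-2p\bar y-e\ \ge\ n\left(\mu^2-\frac{Q^2}\sigma\right)-e>0 .
\end{equation}
Thus $\bar y$ never lies on or between the two roots (\ref{branch}). At large $z$ it exceeds $p$, so $\bar y^2>y^2$ there. By continuity this holds on the whole family. It follows that $w^2<f_0$, which by eqn.~(\ref{lv}) means $\Omega\Le>1$. Integrating eqn.~(\ref{gamma}) from infinite spin, we conclude that
\begin{equation}\label{allspin}
\boxed{\ \hat q\le\qw\quad\Longleftrightarrow\quad\gamma(\mathcal J)<0\ \text{ at every spin on the trajectory.}\ }
\end{equation}
The bound of \cite{Moitra,PB} therefore cannot be evaded at finite spin in the range (\ref{range}). At $\hat q=\qw$ the leading large spin term vanishes and leaves the sign open. Eqn.~(\ref{allspin}) shows that it is negative.

\section{ISCO threshold and WGC}\label{three}

We first show that the ISCO has a sharp threshold and bound it in general. We then compute it and compare it with $\qw$.

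\subsection{A sharp threshold and a universal bound}\label{sharp}

In this subsection $d\ge5$, while the size, the temperature and the coupling $0\le\ta<L^2/4$ are arbitrary. Let $\mathcal P$ be the set of $p>0$ for which the outer family ends on a stable hovering particle. It has four properties.

\medskip\noindent
\emph{It contains every $p\ge z_0$.} For such $p$, eqn.~(\ref{Gmono}) gives $R^2=p^2+z^2-G>(z-p)^2$ and $G-zG_z/2<pz$. Hence
\begin{equation}\label{large}
\Sigma_0>NpR-np(z-p)>0
\end{equation}
everywhere, and no orbit on the branch is marginal.

\medskip\noindent
\emph{It contains no small $p$.} An orbit with $v=0$ has $p=zrf'/(4\sqrt f)$. This expression diverges at infinity, and by eqn.~(\ref{fmono}) it has a positive lower bound on the exterior.

\medskip\noindent
\emph{It is open.} At a stable hovering point, $\hat l^2$ crosses zero with non-zero slope by eqn.~(\ref{dl}). So there is a $z_1<z_{\rm in}$ with $v^2(z_1)<0$, and with $R>0$ and $\Sigma>0$ on $[z_1,\infty)$. These inequalities survive a small change of $p$.

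\medskip\noindent
\emph{If the family for $p_1$ ends with $v=0$, then every $p_2>p_1$ lies in $\mathcal P$.} In terms of $Y=y^2-H$, eqn.~(\ref{Sigma}) reads
\begin{equation}
\Sigma=\frac n2zH_z+\frac N2Y-\frac{Y^2}{2z^2f}\,.
\end{equation}
At fixed $z$, raising $p$ increases $Y$ and decreases $v^2$. As long as $v^2\ge0$ we have $Y\le z^2(2f-rf'/2)<2z^2f$, so $\partial\Sigma/\partial Y>N/2-2\ge0$. Let $z_1$ be the end point for $p_1$. For $p_2$ we have $R>0$ on $[z_1,\infty)$ and $v^2(z_1)<0$, so $v^2$ has a largest zero $z_2>z_1$. On $[z_2,\infty)$ we then have $\Sigma(p_2)>\Sigma(p_1)>0$, as required.

\medskip\noindent
Together these show that $\mathcal P=(p_{\rm isco},\infty)$, with $0<p_{\rm isco}<z_0$. In terms of the charge to mass ratio,
\begin{equation}\label{universal}
\boxed{\ \text{the ISCO exists if and only if }\hat q\le\qi,\qquad 0<\qi<\frac{d-1}{d-3}\,\qw .\ }
\end{equation}
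The fourth property also shows that the ISCO has $\hat l>0$ whenever $\hat q<\qi$.

At $\hat q=\qi$, the ISCO must satisfy one of the further conditions
\begin{equation}\label{tri}
R=0,\qquad \hat l=0,\qquad\text{or}\qquad V'''=0 .
\end{equation}
Indeed, suppose that none holds. By eqn.~(\ref{dl}), $\hat l$ and $\hat E$ are stationary at the ISCO, so the derivative of $V''$ along the branch is $V'''\neq0$. Then $\Sigma$ becomes negative while $R$ and $v^2$ are still positive. This persists for slightly larger $p$, which is a contradiction.

\subsection{The exact threshold}\label{exact}

We return to extremal black holes in the range (\ref{range}). The following argument uses only (P1)--(P3).

For $p>p_c$, we have $R>0$ on the whole exterior. For $z\le z_c$, the first form in eqn.~(\ref{Sigma0}) is positive because $H_z\ge0$. For $z>z_c$ it is positive by (P3), since it increases with $p$. So the branch contains no marginal orbit.

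For $p=p_c$, property (P2) says that $\hat l^2>0$ at $z_c$. By (P3) and eqn.~(\ref{dl}), $\hat l^2$ increases from there, so it is positive for all $z\ge z_c$. The family ends at $z_c$, where $R=H_z=0$ and hence $\Sigma=0$.

For $p<p_c$, the family ends at some $z_{\rm in}>z_c$. There $y$ is smaller than it is for $p_c$, so $\hat l^2>0$. The end point must then be an ISCO.

We have shown that $p_{\rm isco}=p_c$. In the original variables,
\begin{equation}\label{main}
\boxed{\ \qi^{\,2}=\max_{r>r_h}\frac{2\,(rf'-2f)}{(rA_t')^2}=\frac4{n^2k^2Q^2}\max_{z>z_h}\left(\frac BA-z^2\right)>\qw^{\,2}.\ }
\end{equation}
We note the following consequences, with $\beta=r_h^2/L^2$.

\begin{itemize}
\item For $\ta=0$ the function $H$ is quadratic, and appendix~\ref{A1} gives, for all $d\ge4$ and all sizes,
\begin{equation}\label{einstein}
k\,\qi=\frac{1+\frac{(d-1)(d-2)}{(d-3)^2}\beta}{\sqrt{1+\frac{d-1}{d-3}\beta}}\,,\qquad
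\frac{\qi}{\qw}=1+\frac{2(d-2)\beta}{(d-3)\,[\,d-3+(d-2)\beta\,]}\,.
\end{equation}
The same appendix shows that above $\qi$ there is no marginal orbit on the lower branch either. The ratio tends to one as $\beta\to0$, which is the regime treated analytically in \cite{Moitra}.

\item The difference can be checked directly. Take $d=5$, $\ta=0$ and $r_h=L=1$, so that $M=5$, $Q^2=3$ and $k\qw Q=5/2$. For $k\hat qQ=4$, $\hat l^2=35$ and $\hat E=36/5$, the potential (\ref{V}) factorises as
\begin{equation}
V=r^{-6}\,(r^2-5)^3\left(r^2-\tfrac{21}{25}\right).
\end{equation}
This is an ISCO at $r=\sqrt5$, for a charge $60\%$ above the WGC bound.

\item Let $r_h\to\infty$ at fixed $\ta$ and $L$. Then eqns.~(\ref{pc}) and (\ref{universal}) give $p_c/z_0\to1$, that is,
\begin{equation}
\frac{\qi}{\qw}\longrightarrow\frac{d-1}{d-3}\,.
\end{equation}
The constant in eqn.~(\ref{universal}) is therefore optimal at every value of the coupling.

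\item The first correction in $\ta$ follows by evaluating $\partial H/\partial\ta$ at the unperturbed maximum. In $d=5$, at fixed $r_h$ and with $s=2+3\beta$,
\begin{equation}\label{first}
\qi=\frac2{\sqrt{3+6\beta}}\left[1+3\beta+\frac{\ta}{r_h^2}\,\frac{2s^5-4s^4-2s^3+6s^2-3s+1}{3s^3}+O(\ta^2)\right].
\end{equation}

\item The threshold also differs from the horizon repulsion bound of \cite{LMS}. Eqn.~(\ref{einstein}) exceeds that bound by the factor $[1+(d-1)(d-2)\beta/(d-3)^2]^{1/2}$.
\end{itemize}

\subsection{ISCOs which disappear below the WGC bound}\label{small}

For a small extremal black hole, gravity and electric repulsion nearly cancel when $\hat q$ is close to $\qw$. The Gauss-Bonnet term then competes with the cosmological constant. To see the effect, take $d=5$, set $r_h=1$, and let $\beta\to0$ at fixed
\[
x=\ta L^2/r_h^4 .
\]
With $u=1/r^2$, the extremal values (\ref{ext}) give
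\begin{equation}
f=(1-u)^2\left\{1+\beta\left[u^{-1}+2-xu(1+2u-u^2)\right]\right\}+O(\beta^2),\qquad
p_{\rm wgc}=1+\tfrac\beta2(3+x)+O(\beta^2).
\end{equation}
Put $p=1+\beta\varpi/2$. At $\beta=0$ and for $z>2$, the upper branch is $y=z-1$, with $\hat l=0$. Hence $\hat l^2/\beta$ converges, together with its derivative, to a function $\Lambda(u)$ on compact subsets of $0<u<1/2$. The orbit condition $p=-\partial W/\partial u$ gives
\begin{equation}\label{Lambda}
\Lambda=\frac{g-\varpi}{1-2u}\,,\qquad \Lambda_u=\frac{2(\tilde g-\varpi)}{(1-2u)^2}\,,
\end{equation}
where
\[
g=u^{-2}+2+x(1+2u-9u^2+4u^3),\qquad \tilde g=g+\tfrac12(1-2u)g_u .
\]
By eqn.~(\ref{dl}), an orbit is stable when $\hat l^2$ decreases with $u$. Appendix~\ref{B1} shows that the orbits with sufficiently small $u$ exist and are stable, uniformly in $\beta$.

Let $u_s$ be the first zero of $g_u$ in $(0,1/2)$, or $u_s=1/2$ if there is none. Let $\varpi_*$ be the maximum of $\tilde g$ on $(0,u_s]$.

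If $\varpi<\varpi_*$, choose $u_1<u_s$ with $\tilde g(u_1)>\varpi$. On $(0,u_1]$ we have $g\ge g(u_1)>\tilde g(u_1)$, so $\Lambda>0$, while the orbit at $u_1$ is unstable. There is then an ISCO for small $\beta$.

If $\varpi>\varpi_*$, then $\Lambda_u<0$ on $(0,u_s)$. Moreover $\Lambda$ changes sign there, because $g(u_s)=\tilde g(u_s)<\varpi$. The family then ends on a hovering particle. Therefore
\begin{equation}\label{cross}
\frac{\qi}{\qw}=1+\frac\beta2\,(\varpi_*-3-x)+o(\beta).
\end{equation}

Now $\tilde g_u=\frac12(1-2u)g_{uu}$ and $g_{uu}=6u^{-4}[1-xu^4(3-4u)]$. For $x\le16$ we have $g_{uu}\ge0$ on $(0,1/2]$, and so $g_u\le g_u(1/2)=-16-4x$. Thus $u_s=1/2$ and $\varpi_*=g(1/2)=6+x/4$, which gives
\begin{equation}\label{window}
\boxed{\ \frac{\qi}{\qw}=1+\frac38\,(4-x)\,\beta+o(\beta),\qquad 0\le x\le16 .\ }
\end{equation}
This agrees with the small $\beta$ limit of eqn.~(\ref{first}). We add four remarks.
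\begin{itemize}
\item For $4<x\le16$ the ISCO disappears \emph{before} the WGC bound is reached. This happens even though $\ta/r_h^2=x\beta$ is arbitrarily small.
\item For $x$ slightly above $16$, the maximum of $\tilde g$ moves to $u<1/2$ and exceeds $g(1/2)$, the value which corresponds to $\max H$. So the formula in eqn.~(\ref{main}) does need a restriction like (\ref{range}), although the constant $20$ is not optimised.
\item The plots in \cite{PB} use $L=10$ and $\ta=0.01$. For $r_h=1$, say, the correction in eqn.~(\ref{window}) is then about one per cent. This may explain why it was not seen.
\item For $d\ge6$ the ratio $\qi/\qw$ has no positive lower bound. Appendix~\ref{B2} shows that it tends to zero as $\ta\to L^2/4$ at fixed $r_h/L$. That limit lies outside the regime of effective field theory.
\end{itemize}

\subsection{Lovelock and four-derivative theories}

In Lovelock theory the solution is $f=1-r^2\psi$, where $\Upsilon(\psi)=S$ for a polynomial $\Upsilon$ which vanishes at $\psi=-1/\Le^2$ \cite{Wheeler}. Suppose that $\Upsilon$ has slope $\sigma>0$ at this root and is convex to its right. Then eqn.~(\ref{H}) holds with $A=d\Upsilon/d\psi$, which is again non-increasing in $r$ with limit $\sigma$. Eqns.~(\ref{Gmono}) and (\ref{large}) follow unchanged. In all such theories there is no ISCO for $\hat q\ge\frac{d-1}{d-3}\qw$.

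\medskip\noindent
The ISCO problem for the general four-derivative action of \cite{Cremonini} was left open in \cite{PB}. For a minimally coupled probe, the circular orbits and their stability depend only on $f=-g_{tt}$ and $A_t$. Define $z$ by $rA_t'=nkQ/z$, and let $\nu=rz'/z$. Keep the definitions $H=z^2(rf'/2-f)$ and $G=H+z^2$. Then eqns.~(\ref{flow})--(\ref{dl}) and the argument of subsection~\ref{exact} hold with $(n,N)$ replaced by $(\nu,\nu+2)$.

In the first order solution of \cite{Cremonini}, $f$ and $A_t'$ are finite sums of powers of $r$. After a constant rescaling of $Q$,
\[
f=r^2/\Le^2+1-M/r^n+O(r^{-2n}),\qquad A_t'=nkQ\,r^{-n-1}\left[1+O(r^{-n})\right].
\]
Fix $\beta>0$, take the extremal solution, and let $c$ be the size of the Wilson coefficients. Uniformly outside the horizon, we then have $\nu=n+O(c)$, $G_z=2z_0+O(c)$ and $zG_{zz}=O(c)$. So $H$ is concave, and $z_c$ and $p_c$ move by $O(c)$ from their Einstein-Maxwell values. In particular (P2) persists.

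For $p=p_c$ and $z>z_c$, integration from $z_c$ gives $R\ge(1-O(c))(z-z_c)$ and $G-zG_z/2-p_c^2\le(z_0+O(c))(z-z_c)$. Hence
\[
\Sigma_0\ge(z-z_c)\,[\,Np_c-nz_0-O(c)\,],
\]
which is positive for small $c$ by eqn.~(\ref{slack}). The first equality in eqn.~(\ref{main}) therefore still holds. If $\delta f$ and $\delta A_t$ are the total first order changes of the background, it gives
\begin{equation}
\frac{\delta\qi}{\qi}=\left[\frac{r\,\delta f'-2\,\delta f}{2(rf'-2f)}-\frac{\delta A_t'}{A_t'}\right]_{r^{d-3}=(d-1)M/4}.
\end{equation}

\section{Conclusions}\label{four}

We have found that the Regge trajectory of a charged probe has two distinct thresholds. For extremal black holes in the range (\ref{range}), which includes all those of Einstein-Maxwell theory, there are three regimes:
\begin{center}
\begin{tabular}{lll}
\hline
Charge to mass ratio & Anomalous dimension & End of the trajectory\\ \hline
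$\hat q\le\qw$ & negative at every spin & ISCO at non-zero spin\\
$\qw<\hat q\le\qi$ & positive at large spin & ISCO at non-zero spin\\
$\hat q>\qi$ & positive at large spin & hovering particle at zero spin\\ \hline
\end{tabular}
\end{center}
The middle regime closes in the flat space limit of Einstein-Maxwell theory. For large black holes it extends to $\frac{d-1}{d-3}\qw$, which is twice the WGC bound in AdS$_5$. For small black holes the Gauss-Bonnet term can reverse the order of the thresholds. The loss of the ISCO is thus not in general equivalent to the WGC bound.

\medskip\noindent
These results concern classical probes, without tunnelling, radiation or back-reaction. They do not address whether a given theory contains particles in each regime. Outside the range (\ref{range}) and the limits in subsection~\ref{small}, we have the bound (\ref{universal}), but have not determined which alternative in eqn.~(\ref{tri}) applies. It would be useful to complete that classification, to include rotation, and to identify $\qi$ directly in a heavy-light correlator.

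\appendix
\section*{Appendices}

\section{Proof of properties (P1)--(P4)}\label{A}

Set $r_h=1$ and $a=\ta/r_h^2$. The conditions $f(1)=f'(1)=0$ give
\begin{equation}\label{ext}
\frac M2=1+t,\qquad t=\frac{(n+1)\beta+(n-1)a}n\,,\qquad Q^2=M-1-\beta-a .
\end{equation}
In particular $M^2/4-Q^2=t^2+\beta+a>0$.

\subsection{Einstein-Maxwell theory}\label{A1}

Here $\ta=0$ and $n\ge1$. Since $H(1)=0$, we have $H=(z-1)(2z_0-1-z)$. Thus $z_c=z_0$ and $p_c=z_0-1$, which gives eqn.~(\ref{einstein}). Moreover,
\begin{equation}\label{slack}
Np_c-nz_0=N(p_c-p_{\rm wgc})=Nt>0 .
\end{equation}
This proves (P1). For $p=p_c$ and $z>z_0$ we have $R=z-z_0$ and $\Sigma_0=(Np_c-nz_0)R$, which proves (P3). Property (P4) holds because $e=0$, $\mu>Q$ and $z_0>\mu$.

With $u=1/z$, the function $f=\beta u^{-2/n}+1-Mu+Q^2u^2$ has $f_{uuu}<0$ and a double zero at $u=1$. Hence
\[
\chi\equiv\frac{z^2f}{(z-1)^2}=\int_0^1(1-s)\,f_{uu}\big(1+s(u-1)\big)\,ds
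\]
increases strictly with $z$. At the horizon it equals $Q^2+N\beta/n^2>1$. So $z^2f=p_c^2\chi>p_c^2$ at $z_0$, which is (P2).

Finally, consider the lower branch $R<0$ for $p>p_c$. For $z\ge z_0$, the first form in eqn.~(\ref{Sigma}) is negative. For $1<z<z_0$,
\[
\frac{y_z}y=\frac{H_z}{2H}\left(1+\frac p{|R|}\right)
\]
decreases with $p$, and it equals $1/(z-1)$ at $p=p_c$. Thus $z^2f/y^2=\chi\,(z-1)^2/y^2$ has a positive derivative, and so does $\hat l^2$ wherever it is non-negative. Eqn.~(\ref{dl}) then gives $\Sigma<0$. All these orbits are unstable.

\subsection{Gauss-Bonnet theory}

Here $\ta>0$ and $n\ge2$. Put $\delta=a/\sigma$ and $\epsilon=\delta/n$. Condition (\ref{range}) reads $20\delta\le\beta/(1+\beta)$, so $\delta<1/20$ and $\epsilon<1/40$. Since $\mu\ge1+\beta$,
\begin{equation}\label{gap}
\frac{N(z_0-1)}{nz_0}=1+\frac2n\left(1-\frac1\mu\right)\ge1+40\epsilon .
\end{equation}
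We also have $z_0^{2/n}\ge(1+n/2)^{2/n}\ge N/n$. The last step is the inequality $1+n/2\ge(1+2/n)^{n/2}$. It is direct for $n=2,3$, and for $n\ge4$ its right side is below $3$. From $S\le Mz^{-1-2/n}$ we get
\begin{equation}\label{Abound}
\frac{A^2}{\sigma^2}\le1+8\delta\mu z^{-1-2/n},\qquad \frac\sigma A\ge1-4\delta\mu z^{-1-2/n}.
\end{equation}

\medskip\noindent
\emph{Shape of $H$.} Define
\[
b=\frac{zB_z}B\ge1,\qquad \rho=-\frac{zA_z}A=\frac{4aB}{nA^2z^{2+2/n}}>0 .
\]
Using $B_z=2\sigma z_0$, differentiation gives
\begin{equation}\label{Gder}
G_z=\frac{2\sigma z_0}A\left(1+\frac\rho b\right),\qquad
zG_{zz}=\frac{2\sigma z_0}A\,\frac\rho b\left(3b+3\rho-3-\frac2n\right).
\end{equation}
By eqn.~(\ref{Abound}), $zA/\sigma\le z+4\delta\mu$. Hence $H_z=G_z-2z>0$ for $z<z_*$, where
\[
z_*=z_0-4\delta\mu=z_0(1-8\delta/N)\ge\tfrac9{10}z_0 .
\]
For $z\ge z_*$ we have
\[
b\rho\le\frac{8\delta}n\,z_0z^{-1-2/n}\le\frac{8\delta}N\left(\frac{10}9\right)^2<\frac{10\delta}N\,,
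\]
and in particular $3\rho<2/n$. Since $(b-1)/b^2\le1/4$, eqn.~(\ref{Gder}) yields, for $z\ge z_*$,
\begin{equation}\label{Gest}
G_{zz}\le\frac{3z_0}{2z}\,b\rho\le18\epsilon,\qquad
G_z-zG_{zz}\le2z_0\left(1+\frac{N\rho}{nb}\right)\le2z_0(1+10\epsilon).
\end{equation}
Thus $H_{zz}\le-2(1-9\epsilon)$ there. So $H$ has a single critical point $z_c\ge z_*$, which is its maximum.

\medskip\noindent
\emph{Properties (P1) and (P3).} Since $B(1)=1+2a\ge\sigma$, we have $B(z_0)/\sigma\ge z_0^2+(z_0-1)^2$. Eqn.~(\ref{Abound}) gives $\sigma/A(z_0)\ge1-8n\delta/N^2$. Using $z_0\le N(z_0-1)/n$, we find
\begin{equation}\label{pc}
p_c^2\ge H(z_0)\ge(z_0-1)^2-\frac{16n\delta}{N^2}z_0^2\ge(z_0-1)^2(1-16\epsilon).
\end{equation}
For $0<\epsilon\le1/40$,
\[
(1+40\epsilon)^2(1-16\epsilon)(1-9\epsilon)>(1+10\epsilon)^2 .
\]
Indeed, the logarithm of the ratio of the two sides is concave and vanishes at $\epsilon=0$. At $\epsilon=1/40$ the two sides are $93/50$ and $25/16$. With eqns.~(\ref{gap}) and (\ref{pc}), this gives
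\begin{equation}\label{key}
Np_c\sqrt{1-9\epsilon}>nz_0(1+10\epsilon).
\end{equation}
In particular $p_c>nz_0/N=p_{\rm wgc}$, which completes (P1).

Now take $p=p_c$ and $z>z_c$. Then $\Sigma_0=Np_cR-nT$, where $T=G-zG_z/2-p_c^2$ vanishes at $z_c$. Integration of eqn.~(\ref{Gest}) from $z_c$ gives
\[
R\ge\sqrt{1-9\epsilon}\,(z-z_c),\qquad T\le z_0(1+10\epsilon)(z-z_c).
\]
Property (P3) follows from eqn.~(\ref{key}).

\medskip\noindent
\emph{Property (P4).} Let $\kappa=1-4Q^2/M^2=(t^2+\beta+a)/(1+t)^2$. From $\beta\le t\le\frac32(\beta+a)$ we obtain
\[
\frac{40}3\delta\le\frac{2t}{3(1+t)}\le\kappa\le\beta+a .
\]
Since $Q^2/\sigma=\mu^2\sigma(1-\kappa)$ and $1-\sigma\le4a\beta$, it follows that
\begin{equation}\label{muQ}
\frac{40}3\delta\,\mu^2\le\mu^2-\frac{Q^2}\sigma\le(\beta+a+4a\beta)\,\mu^2 .
\end{equation}
For $z\ge z_*$ we have $z\ge\frac95\mu$, and eqn.~(\ref{Abound}) gives
\[
0\le e=\frac B\sigma\left(1-\frac\sigma A\right)\le4N\delta\mu^2z^{-2/n}\le\frac{40}9\,n\delta\mu^2 .
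\]
This proves (P4).

\medskip\noindent
\emph{Property (P2).} From $A\ge\sigma$ and $1/\Le^2\ge\beta$,
\[
z^2f-H\ge2z(z-z_0-\mu)+NQ^2/\sigma+\beta z^{2+2/n}.
\]
The right side increases for $z\ge z_*$, because $\mu\le z_0/2$. At $z_*$ its first term is at least $-N\mu^2(1+4\delta)$. Since $N^2\ge8n$, its last term is at least $(9/10)^3\beta z_0^2N/n\ge\frac75N\mu^2\beta$. With eqn.~(\ref{muQ}), we get for all $z\ge z_*$
\[
z^2f-H\ge N\mu^2\left[\tfrac25\beta-\delta(5+4\beta)\right]\ge N\mu^2\beta\left(\tfrac25-\tfrac14\right)>0 .
\]

\section{Uniform estimates for subsection~\ref{small}}

\subsection{Distant orbits around small black holes}\label{B1}

Take $n=2$, fix $x$ and $\varpi$, and let $z\ge3$. Then $z_0=2+O(\beta)$, while $e$ and $ze_z$ are $O(\beta)$ uniformly in $z$. Also $R^2-(z-z_0)^2-e$ is a constant of order $\beta$. Uniformly in $z$, it follows that
\[
zR_z-R=2+O(\beta),\qquad w=1-u+O(\beta),\qquad f_0=(1-u)^2+O(\beta).
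\]
Using $\beta\le1/\Le^2\le2\beta$, there is a constant $C$ such that, for $z\ge C$,
\[
\frac\Sigma R=4p-2(zR_z-R)+2v^2R\ge2v^2R-C\beta,\qquad v^2\ge\frac{\beta(z-C)}{1+2\beta z}\,.
\]
The last bound increases with $z$. Hence there is a $Z$, independent of $\beta$, such that $v^2>0$ and $\Sigma>0$ for all $z\ge Z$ and all small $\beta$.

\subsection{The limit $\ta\to L^2/4$}\label{B2}

Take $n\ge3$, $r_h=1$, a fixed $L$, and $\sigma\le1/4$. The extremal $M$ and $Q$ stay bounded, and $S\ge z^{-1-2/n}$. Hence $G\le B/\sqrt{4aS}\le Cz^{3/2+1/n}$, with $C$ independent of $\sigma$. The exponent is below $2$, and $A\le1/2$ at large $z$. So there is a $Z$, independent of $\sigma$, beyond which $G\le z^2/n$ and $f\ge12$. Fix $p\ge Z$ with $p^2>CZ^2$.

For $z\le p$ we have $G<p^2$. Then $R>0$, and eqn.~(\ref{Gmono}) gives $\Sigma_0>np^2-nG/2>0$.

For $z\ge p$ we have $z^2/2\le R^2\le2z^2$. Then $w\le1+\sqrt2$ and $v^2\ge1/2$, so $\Sigma>R^2-nG/2\ge0$.

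Thus $p_{\rm isco}<p$ for all small $\sigma$, while $p_{\rm wgc}=nM/4\sigma$ diverges. This proves that $\qi/\qw\to0$.

\end{document}
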